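\documentclass[11pt, twoside, letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Ex}[thm]{Example}

\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\gE}{\mathfrak E}
\newcommand{\gF}{\mathfrak F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Todd}{Todd}
\DeclareMathOperator{\BSS}{\mathbf{BSS}}

\numberwithin{equation}{section}

\begin{document}
\title[Chamber structures for semistability]{A short proof of the chamber structure for semistability with respect to ample classes}
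\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\'egy, Pavel and Toma proved that, under a boundedness hypothesis, the semistability of coherent sheaves with respect to a system of ample cycle classes varies according to a rational locally finite chamber structure. We give a shorter proof by a d\'evissage in the Grothendieck group. It uses Chow's lemma on subvarieties of bounded degree, but no boundedness theorem for quotient sheaves.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A moduli space of semistable sheaves depends on the polarization used to define it. The first step in understanding this dependence is to cut the space of polarizations into chambers on which the semistable sheaves stay the same. On surfaces this can be done with rational hyperplanes in the ample cone, see Qin \cite{Qin} and Matsuki and Wentworth \cite{MW}. In higher dimensions the walls may fail to be linear or to contain rational points \cite{Qin,Schmitt}. This led Greb and Toma to polarize by curve classes \cite{GT}, and Greb, Ross and Toma to use several ample line bundles at once \cite{GRT}.

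M\'egy, Pavel and Toma \cite{MPT} went further and replaced each power of the polarization in the Hilbert polynomial by an arbitrary interior point of the nef cone of the same codimension. Their main result \cite[Propositions 6.4--6.6]{MPT} is that these parameters carry a rational locally finite chamber structure, provided that the semistable sheaves stay bounded over compact sets of parameters. Pavel, Ross and Toma \cite{PRT} have since verified this hypothesis for all two-dimensional sheaves and in some further cases.

The difficulty lies in the finiteness of the set of walls. In \cite{MPT} it is obtained by showing that the destabilizing quotients form a bounded family. Their degrees are first bounded from below, by nested inductions on the multiplicities and on the number of components of the support, starting from the semistability of sums of line bundles on a subvariety. A convexity lemma converts the resulting estimates into estimates for a classical polarization, to which Grothendieck's lemma \cite[Lemme 2.5]{Gro} is applied \cite[Lemmas 3.3--3.5]{MPT}. Uniformity in the parameter is then reached by covering with products of polytopes and passing to their vertices \cite[Lemma 6.2]{MPT}.

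The aim of this note is to prove the same theorem, in all dimensions and characteristics, without showing that the quotients form a bounded family. We rely on two observations. First, if a quotient destabilizes through the coefficient of degree $s$ of its Hilbert polynomial, then only the components of dimension at least $s$ of its numerical class matter, and the destabilizing inequality already bounds their degrees from above. Secondly, from the class of a globally generated sheaf one can subtract the class of any subvariety of its support, and what remains is the class of a sheaf which is globally generated after a controlled twist. Repeating this subtraction shows that the relevant components take finitely many values. Grothendieck's lemma, the auxiliary semistability statement and both convexity arguments are no longer needed. The only boundedness theorem that remains is Chow's lemma, which \cite{MPT} uses too.

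The ingredients have precedents. Filtering by cyclic modules is standard, cf.\ \cite[Proposition I.7.4]{Har}. The ideal of a component of the support is used to lower multiplicities in \cite[Lemma 3.5]{MPT}, and an induction which removes one rank one subsheaf at a time occurs in \cite[Section 3]{PRT}. Our repeated subtraction is an analogue, for numerical classes, of Gotzmann's binomial expansion of a Hilbert polynomial \cite{Got} and of the Stanley filtrations of Maclagan and Smith \cite{MS}. The equations of the walls are those of \cite{MPT}, and the idea of stratifying the walls as well can be found in \cite{GRT}. Our contribution is the direct route from these ingredients to the finiteness of the walls.

Section \ref{sec:prelim} collects definitions and standard facts. In Section \ref{sec:finite} we prove the finiteness criterion, Theorem \ref{thm:finite}, and note that it also reduces the boundedness criterion \cite[Theorem 3.1]{MPT} to its classical case, Corollary \ref{cor:bounded}. In Section \ref{sec:chambers} we deduce Lemma \ref{lem:walls} and read off the chamber structures, Propositions \ref{prop:slope} and \ref{prop:top} and Theorem \ref{thm:main}. The whole argument for the main theorem is contained in Lemma \ref{lem:subtract}, Theorem \ref{thm:finite} and Lemma \ref{lem:walls}. The existence of good moduli spaces \cite[Theorem 5.1]{MPT} is a separate result, which we neither use nor reprove.

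\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a smooth projective variety of dimension $n$ over an algebraically closed field, and $\cO_X(1)$ is a very ample line bundle of class $h$. All sheaves are coherent sheaves on $X$, and the zero sheaf has dimension $-1$.

\subsection{Degree functions}
Write $N^j(X)$ for the group of cycles of codimension $j$ modulo numerical equivalence. A class in $N^j(X)_\R$ is \emph{nef} if it is non-negative on all $j$-dimensional subvarieties. The interior of the cone of nef classes is denoted by $\Amp^j(X)$. For a sheaf $F$ put
\[
\tau(F)=\ch(F)\Todd_X\in N^*(X)_\Q ,
\]
and let $\tau_j(F)\in N^{n-j}(X)_\Q$ be its component of dimension $j$. For $\beta\in N^j(X)_\R$ set $\deg_\beta(F)=\beta\cdot\tau_j(F)$.

The class $\tau(F)$ is additive in exact sequences and depends only on the numerical class of $F$. If $\dim F\le p$, then $\tau_j(F)=0$ for $j>p$, and $\tau_p(F)$ is the sum of the $p$-dimensional components of $\Supp F$, each weighted by the length of $F$ at its generic point \cite[Theorem 18.3, Example 18.3.11]{Ful}. In this case $\deg_{h^p}(F)$ is a non-negative integer, which vanishes exactly when $\dim F<p$.

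If $B\subset\Amp^p(X)$ is compact, there is an $\varepsilon>0$ such that $\beta-\varepsilon h^p$ is nef for all $\beta\in B$. Hence
\begin{equation}\label{eq:eps}
\deg_\beta(F)\ge\varepsilon\deg_{h^p}(F)\qquad\text{for }\beta\in B\text{ and }\dim F\le p.
\end{equation}

\subsection{Semistability conditions}\label{subsec:ss}
Let $0\le r<d\le n$ and let $\alpha=(\alpha_d,\ldots,\alpha_r)$ with $\alpha_j\in\Amp^j(X)$. For a $d$-dimensional sheaf $F$ put
\[
p_\alpha(F)=\sum_{j=r}^d\frac{\deg_{\alpha_j}(F)}{\deg_{\alpha_d}(F)}\,\frac{t^j}{j!}\in\R[t].
\]
Polynomials are compared by their values at $t\gg0$.

\begin{Def}[{\cite[Definition 2.3]{MPT}}]
A $d$-dimensional sheaf $E$ is \emph{$\alpha$-semistable} if it is pure and no subsheaf $E'$ with $0<\deg_{\alpha_d}(E')<\deg_{\alpha_d}(E)$ has $p_\alpha(E')>p_\alpha(E)$.
\end{Def}

As usual, a pure $E$ fails to be $\alpha$-semistable if and only if it has a pure $d$-dimensional quotient $F$ with $p_\alpha(F)<p_\alpha(E)$. This follows from the additivity of the degrees, since dividing a quotient by a subsheaf of dimension less than $d$ does not increase $p_\alpha$.

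\subsection{Bounded sets}
A set of sheaves is \emph{bounded} if its members all occur, up to isomorphism, among the closed fibres of one coherent family over a scheme of finite type. On a bounded set, $F(m)$ is globally generated for some $m$ independent of $F$, by Serre's theorem. Moreover $\tau(F)$ takes finitely many values. Indeed, the base has a finite stratification over which the family is flat, and the numbers $\chi(F\otimes V)$, for $V$ locally free, are locally constant in flat families and determine $\tau(F)$.

We shall use the following classical result, see \cite[Lemme 2.4]{Gro} for the structure sheaves and \cite[Proposition 1.2]{Gro} for the passage to their ideals.

\begin{Lem}[Chow]\label{lem:chow}
Fix $p$ and $e$, and let $Y$ run through the integral closed subschemes of $X$ of dimension $p$ with $h^p\cdot Y\le e$. Then the sheaves $\cO_Y$ and $\cI_Y$ form bounded sets. In particular $\tau(\cO_Y)$ takes finitely many values, and there is a $b\ge0$ such that every $\cI_Y(b)$ is globally generated.
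\end{Lem}

\section{A finiteness criterion}\label{sec:finite}

In this section we show that global generation and upper bounds on degrees leave finitely many possibilities for the top components of $\tau$. Since only classes matter, we are free to replace a sheaf by the direct sum of the factors of a filtration.

\begin{Lem}\label{lem:subtract}
Let $F$ be a sheaf and let $Y\subset X$ be an integral closed subscheme contained in $\Supp F$. Suppose that $F(m)$ and $\cI_Y(b)$ are globally generated, where $b\ge0$. Then there is a sheaf $F'$ with $\Supp F'\subset\Supp F$ such that $F'(m+b)$ is globally generated and
\[
[F]=[\cO_Y(-m)]+[F']\quad\text{in }K_0(X).
\]
\end{Lem}

\begin{proof}
Adding generating sections of $F(m)$ one at a time gives a filtration of $F$ with factors $\cO_{Z_1}(-m),\ldots,\cO_{Z_N}(-m)$, where the $Z_i$ are closed subschemes whose union is $\Supp F$. As $Y$ is irreducible and reduced, $\cI_{Z_i}\subset\cI_Y$ for some $i$. Take
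\[
F'=(\cI_Y/\cI_{Z_i})(-m)\oplus\bigoplus_{l\ne i}\cO_{Z_l}(-m).
\]
It has the required class and support, and each summand of $F'(m+b)$ is a quotient of $\cI_Y(b)$ or of $\cO_X(b)$.
\end{proof}

\begin{thm}\label{thm:finite}
Let $0\le s\le d\le n$ and let $K\subset\Amp^d(X)\times\ldots\times\Amp^s(X)$ be compact. Let $\gF$ be a set of sheaves of dimension at most $d$. Suppose that there are $m\in\Z$ and $c\in\R$ such that for every $F\in\gF$:
\begin{enumerate}
\item[(a)] $F(m)$ is globally generated;
\item[(b)] for some $\alpha\in K$, which may depend on $F$, one has $\deg_{\alpha_j}(F)\le c$ for all $s\le j\le d$.
\end{enumerate}
Then there is a finite set $\Phi\subset N^*(X)_\Q$ such that every $F\in\gF$ satisfies $\tau(F)\in\Phi+\tau(R_F)$ for some sheaf $R_F$ of dimension less than $s$. In particular $(\tau_d,\ldots,\tau_s)$ takes finitely many values on $\gF$.
\end{thm}

\begin{proof}
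We may assume $\gF\neq\emptyset$. Let $p$ be the largest dimension of a member of $\gF$. If $p<s$, take $\Phi=\{0\}$ and $R_F=F$. Otherwise, by (b) and \eqref{eq:eps}, the integers $\deg_{h^p}(F)$ have a maximum $e\ge1$ on $\gF$. We use induction on the pair $(p,e)$, ordered lexicographically.

Let $b$ be given by Lemma \ref{lem:chow} for $p$ and $e$. If $F\in\gF$ has dimension $p$, choose a $p$-dimensional component $Y$ of $\Supp F$, with its reduced structure. Then $1\le h^p\cdot Y\le e$, so Lemma \ref{lem:subtract} applies and provides a sheaf $F'$. If $\dim F<p$, put $F'=F$. In both cases
\[
\dim F'\le p\quad\text{and}\quad\deg_{h^p}(F')\le e-1.
\]
The difference $\tau(F)-\tau(F')$ is either $0$ or $\tau(\cO_Y)\exp(-mh)$. By Lemma \ref{lem:chow} it lies in a finite set $\Psi$ independent of $F$.

The set $\gF'$ of the sheaves $F'$ satisfies (a) with $m+b$ in place of $m$. Keeping for $F'$ the same $\alpha$ as for $F$, it satisfies (b) with $c$ replaced by
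\[
c+\max\{|\alpha_j\cdot\psi_j| \ ;\ \alpha\in K,\ \psi\in\Psi,\ s\le j\le d\},
\]
where $\psi_j$ is the component of dimension $j$ of $\psi$. The induction hypothesis gives a finite set $\Phi'$ for $\gF'$. We conclude by taking $\Phi=\Phi'+\Psi$ and $R_F=R_{F'}$.
\end{proof}

The following consequence is \cite[Theorem 3.1]{MPT}. It is not used in the rest of this note. Let $F_{(s)}$ denote the quotient of $F$ by its largest subsheaf of dimension less than $s$.

\begin{Cor}\label{cor:bounded}
Fix an integer $s$ and classes $\alpha_j\in\Amp^j(X)$ for $0\le j\le n$. Let $\gF$ be a set of quotients of a fixed sheaf, on which $\deg_{\alpha_j}$ is bounded above for all $j\ge s-1$. Then the sheaves $F_{(s)}$, $F\in\gF$, form a bounded set, and $\deg_\beta$ is bounded below on $\gF$ for every nef class $\beta$ of codimension $s-2$.
\end{Cor}

\begin{proof}
For $s\ge n+2$ this is trivial, ranks being non-negative. Otherwise apply Theorem \ref{thm:finite} with $d=n$, with $K$ a point, and with $\max(s-1,0)$ in place of $s$. The second claim follows from $\deg_\beta(R_F)\ge0$. Furthermore, the coefficients of degree at least $s-1$ of the ordinary Hilbert polynomials $\chi(F(t))=\sum_j\deg_{h^j}(F)t^j/j!$ are bounded. By \cite[Th\'eor\`eme 2.2]{Gro}, for any set of quotients of a fixed sheaf with this property the sheaves $F_{(s)}$ form a bounded set.
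\end{proof}

\section{Chamber structure}\label{sec:chambers}

Fix the numerical class $\gamma$ of a $d$-dimensional sheaf and an integer $r$ with $0\le r<d$. Let $\Sigma=\Sigma_d\times\ldots\times\Sigma_r$. Here $\Sigma_j$ is either $\Amp^j(X)$ itself or, as in \cite[Section 6]{MPT}, a section of it by a rational affine hyperplane meeting each of its rays once. The arguments are the same for both choices.

\begin{Def}[cf.\ {\cite[Definition 6.1]{MPT}}]
Let $K\subset\Sigma$ be compact. A \emph{$K$-chamber structure} is a finite set of algebraic hypersurfaces of $\Sigma$, the \emph{walls}, such that two points of $K$ in the same connected component of their complement have the same semistable sheaves of class $\gamma$. It is \emph{rational} if the walls have equations with rational coefficients. A \emph{locally finite chamber structure} is the choice of a $K$-chamber structure for every compact $K$.
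\end{Def}

Let $K'$ be the projection of $K$ to $\Sigma_d\times\Sigma_{d-1}$. The hypothesis $\BSS(K',\gamma)$ of \cite{MPT} asks that the sheaves of class $\gamma$ which are semistable for some $(\alpha_d,\alpha_{d-1})\in K'$ form a bounded set. Since $\alpha$-semistability implies $(\alpha_d,\alpha_{d-1})$-semistability, it implies the boundedness of
\[
\gE(\gamma,K)=\{E \ ;\ E\text{ has class }\gamma\text{ and is $\alpha$-semistable for some }\alpha\in K\},
\]
which is all that we shall use.

For a sheaf $F$ and $r\le j<d$ consider the rational bilinear form in $(\alpha_d,\alpha_j)$
\[
f_{j,F}(\alpha)=\deg_{\alpha_j}(F)\deg_{\alpha_d}(\gamma)-\deg_{\alpha_j}(\gamma)\deg_{\alpha_d}(F).
\]
It depends on $F$ only through $\tau_d(F)$ and $\tau_j(F)$. If $\dim F=d$, then $f_{j,F}(\alpha)$ is a positive multiple of the coefficient of $t^j$ in $p_\alpha(F)-p_\alpha(\gamma)$. So $p_\alpha(F)<p_\alpha(\gamma)$ if and only if there is an $s$ with $r\le s<d$ and
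\begin{equation}\label{eq:level}
f_{j,F}(\alpha)=0\ \text{ for }s<j<d,\qquad f_{s,F}(\alpha)<0.
\end{equation}
Let $\gF_s$ be the set of pure $d$-dimensional quotients of members of $\gE(\gamma,K)$ which satisfy \eqref{eq:level} for some $\alpha\in K$. Put
\[
\cP_j=\{f_{j,F} \ ;\ F\in\gF_s\text{ for some }s\le j\}\setminus\{0\},\qquad \cP=\bigcup_{j=r}^{d-1}\cP_j.
\]
Each $\Sigma_j$ spans $N^j(X)_\R$, so no member of $\cP$ vanishes identically on $\Sigma$. Empty zero loci are tacitly discarded below.

\begin{Lem}\label{lem:walls}
Suppose that $\gE(\gamma,K)$ is bounded.
\begin{enumerate}
\item The set $\cP$ is finite.
\item If every $f\in\cP$ has the same sign ($-$, $0$ or $+$) at two points $\alpha,\alpha'\in K$, then $\alpha$ and $\alpha'$ have the same semistable sheaves of class $\gamma$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Choose $m$ such that $E(m)$ is globally generated for all $E\in\gE(\gamma,K)$. The same then holds for all quotients of these sheaves. Let $F\in\gF_s$ satisfy \eqref{eq:level} at $\alpha\in K$. Since $0<\deg_{\alpha_d}(F)\le\deg_{\alpha_d}(\gamma)$, we obtain
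\[
\deg_{\alpha_j}(F)\le\frac{\deg_{\alpha_d}(F)}{\deg_{\alpha_d}(\gamma)}\deg_{\alpha_j}(\gamma)\le|\deg_{\alpha_j}(\gamma)|\qquad\text{for }s\le j\le d.
\]
The right-hand side is bounded on $K$. Thus Theorem \ref{thm:finite} applies to $\gF_s$ and the projection of $K$ to $\Sigma_d\times\ldots\times\Sigma_s$. It shows that $(\tau_d,\ldots,\tau_s)$ takes finitely many values on $\gF_s$, so there are finitely many forms $f_{j,F}$ with $F\in\gF_s$ and $j\ge s$.

(2) Let $E$ be $\alpha'$-semistable of class $\gamma$. Then $E$ is pure and belongs to $\gE(\gamma,K)$. If it is not $\alpha$-semistable, then by Section \ref{subsec:ss} it has, for some $s$, a quotient $F\in\gF_s$ satisfying \eqref{eq:level} at $\alpha$. Each form occurring in \eqref{eq:level} is zero or belongs to $\cP$, so \eqref{eq:level} also holds at $\alpha'$. This contradicts the $\alpha'$-semistability of $E$. The converse follows by symmetry.
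\end{proof}

The three chamber statements of \cite{MPT} follow from this lemma, independently of one another.

\subsection{The case of slope-semistability}
Here $r=d-1$, and we write $\mu_\alpha=\deg_{\alpha_{d-1}}/\deg_{\alpha_d}$. We recover the explicit walls of \cite[Proposition 6.4]{MPT}.

\begin{prop}\label{prop:slope}
Let $K\subset\Sigma_d\times\Sigma_{d-1}$ be compact and assume $\BSS(K,\gamma)$. Let $F$ run through the pure $d$-dimensional quotients of members of $\gE(\gamma,K)$ with $\mu_\alpha(F)<\mu_\alpha(\gamma)$ for some $\alpha\in K$. Then the loci $\{\alpha\in\Sigma \ ;\ \mu_\alpha(F)=\mu_\alpha(\gamma)\}$ are finite in number and form a rational $K$-chamber structure.
\end{prop}

\begin{proof}
These are the zero loci of the members of $\cP$, and each member of $\cP$ has constant sign on a connected component of their complement. Apply Lemma \ref{lem:walls}.
\end{proof}

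\subsection{The case of fixed top degree}
When $\alpha_d$ does not move, the walls can be taken linear, each involving only one factor of $\Sigma$, cf.\ \cite[Proposition 6.5]{MPT}.

\begin{prop}\label{prop:top}
Let $K=\{\delta\}\times L$, where $\delta\in\Sigma_d$ and $L\subset\Sigma_{d-1}\times\ldots\times\Sigma_r$ is compact, and assume $\BSS(K',\gamma)$. Then there are finitely many affine hyperplanes in each $\Sigma_j$, $r\le j<d$, whose inverse images in $\Sigma$ form a $K$-chamber structure. They are rational if $\delta$ is a multiple of a rational class, and so in particular if $d=n$.
\end{prop}

\begin{proof}
On $K$ a form $f\in\cP_j$ agrees with the linear form $\alpha_j\mapsto f(\delta,\alpha_j)$. Take the hyperplanes defined by those of these linear forms which are not identically zero, and apply Lemma \ref{lem:walls}.
\end{proof}

In \cite[Proposition 6.5]{MPT} the hyperplanes are called rational with no condition on $\delta$. The next example shows that some condition is necessary. This does not affect the general theorem, whose bilinear walls are always rational.

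\begin{Ex}
Let $X=\PP^1\times\PP^2$, let $\xi$ and $\eta$ be the pull-backs of the two hyperplane classes, and take $d=2$, $r=1$. For $Y_1=\{\mathrm{point}\}\times\PP^2$ and $Y_2=\PP^1\times(\mathrm{line})$ the pairs $(\tau_2(\cO_{Y_i}),\tau_1(\cO_{Y_i}))$ are $(\xi,\frac32\xi\eta)$ and $(\eta,\xi\eta+\eta^2)$. Choose $\delta=\eta^2+\sqrt2\,\xi\eta$ and $\Sigma_1=\{x\xi+\eta \ ;\ x>0\}$, and let $L$ be given by $1\le x\le2$. The hypothesis $\BSS$ holds, as it does for every two-dimensional class and every compact set \cite[Theorem 1.3]{PRT}. The sheaves $\cO_{Y_1}$ and $\cO_{Y_2}$ are semistable, with slopes $3/2$ and $(1+x)/\sqrt2$. Their direct sum is therefore semistable exactly at the irrational point $x=3/\sqrt2-1$ of $L$, which must be one of the hyperplanes.
\end{Ex}

\subsection{The general case}
We arrive at the main theorem, \cite[Proposition 6.6]{MPT}, with a supplement that also covers parameters lying on walls.

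\begin{thm}\label{thm:main}
Let $K\subset\Sigma$ be compact. Assume $\BSS(K',\gamma)$, or only that $\gE(\gamma,K)$ is bounded. For $r\le j<d$ let $W_j$ be the set of zero loci in $\Sigma$ of the members of $\cP_j$. Then $W_r\cup\ldots\cup W_{d-1}$ is a rational $K$-chamber structure. Moreover, for every $\alpha\in K$ the set of $\alpha$-semistable sheaves of class $\gamma$ depends only on the signs of the finitely many numbers $f(\alpha)$, $f\in\cP$.

In particular, if the hypothesis holds for all compact $K$, then $\Sigma$ carries a rational locally finite chamber structure.
\end{thm}

\begin{proof}
By Lemma \ref{lem:walls}(1) there are finitely many walls, and their equations are rational by construction. The assertion on signs is Lemma \ref{lem:walls}(2). It implies the chamber property, because on a connected component of the complement of the walls each $f\in\cP$ is continuous and nowhere zero, hence of constant sign.
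\end{proof}

\begin{thebibliography}{MPT24}

\bibitem[Ful98]{Ful}
W.~Fulton, \emph{Intersection theory}, second ed., Springer, Berlin, 1998.

\bibitem[Got78]{Got}
G.~Gotzmann, \emph{Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes}, Math. Z. \textbf{158} (1978), 61--70.

\bibitem[GRT16]{GRT}
D.~Greb, J.~Ross and M.~Toma, \emph{Variation of Gieseker moduli spaces via quiver GIT}, Geom. Topol. \textbf{20} (2016), 1539--1610.

\bibitem[GT17]{GT}
D.~Greb and M.~Toma, \emph{Compact moduli spaces for slope-semistable sheaves}, Algebr. Geom. \textbf{4} (2017), 40--78.

\bibitem[Gro61]{Gro}
A.~Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki 1960/61, exp. no.~221, 249--276.

\bibitem[Har77]{Har}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, New York, 1977.

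\bibitem[MS05]{MS}
D.~Maclagan and G.~G. Smith, \emph{Uniform bounds on multigraded regularity}, J. Algebraic Geom. \textbf{14} (2005), 137--164.

\bibitem[MW97]{MW}
K.~Matsuki and R.~Wentworth, \emph{Mumford--Thaddeus principle on the moduli space of vector bundles on an algebraic surface}, Internat. J. Math. \textbf{8} (1997), 97--148.

\bibitem[MPT24]{MPT}
D.~M\'egy, M.~Pavel and M.~Toma, \emph{Semistability conditions defined by ample classes}, arXiv:2402.07758.

\bibitem[PRT24]{PRT}
M.~Pavel, J.~Ross and M.~Toma, \emph{Uniform boundedness of semistable pure sheaves on projective manifolds}, arXiv:2403.12855.

\bibitem[Qin93]{Qin}
Z.~Qin, \emph{Equivalence classes of polarizations and moduli spaces of sheaves}, J. Differential Geom. \textbf{37} (1993), 397--415.

\bibitem[Sch00]{Schmitt}
A.~Schmitt, \emph{Walls for Gieseker semistability and the Mumford--Thaddeus principle for moduli spaces of sheaves over higher dimensional bases}, Comment. Math. Helv. \textbf{75} (2000), 216--231.

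\end{thebibliography}
\end{document}
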